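\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\title{Non-abelian entanglements of genus zero, without a computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones and McMurdy showed that, up to conjugacy, exactly four maximal non-abelian entanglement groups in $\GL_2(\hat{\Z})$ have modular curves of genus zero, and they found the four maps to the $j$-line. Their proof combines the tables of genus zero congruence subgroups with a computer search through levels up to $96$. We prove the whole theorem by hand. One side of a maximal entanglement can be taken to have prime level $q$, and the genus formula then attaches to the other side a subgroup of $\SL_2(\Z)$ of index less than $12/(q-1)$.
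\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $m=m_1m_2$ with $m_1$ and $m_2$ coprime. The field $K(E[m_1])\cap K(E[m_2])$ is called an \emph{entanglement}. It measures the failure of $\Gal(K(E[m])/K)\subseteq\GL_2(\Z/m\Z)$ to be the product of its reductions modulo $m_1$ and $m_2$. Brau and Jones \cite{BJ} asked when this field can be non-abelian over $K$, and studied a family of examples of level $6$. Jones and McMurdy \cite{JM} determined all the maximal families of genus zero. The purpose of this paper is to give a short proof of their theorem.

We begin with the group-theoretic form of the question. For a set $P$ of primes, write $P'$ for its complement, $\Z_P:=\prod_{p\in P}\Z_p$, and $\pr_P$ for the projection of $\GL_2(\hat\Z)$ onto its factor $\GL_2(\Z_P)$. Given an open subgroup $G\subseteq\GL_2(\hat\Z)$, put
\[
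N_P:=G\cap\GL_2(\Z_P),\qquad Q_P:=G/(N_P\times N_{P'}).
\]
By Goursat's lemma, $Q_P\simeq\pr_P(G)/N_P\simeq\pr_{P'}(G)/N_{P'}$, and $G$ is the fibered product of its two projections over the finite group $Q_P$.

\begin{Definition}
An open subgroup $G\subseteq\GL_2(\hat\Z)$ is a \textbf{non-abelian entanglement group} if some $Q_P$ is non-abelian. It is \textbf{maximal} if it lies in no larger such group. The \textbf{genus} of $G$ is that of the modular curve $X_{\tilde G}$, where $\tilde G:=\langle G,-I\rangle$; equivalently, it is the genus of the congruence subgroup $\tilde G\cap\SL_2(\Z)$.
\end{Definition}

\begin{remark}\label{galoisremark}
Let $G$ have level $m=m_1m_2$, where $m_1$ is the $P$-part of $m$, and let $G(m)$ be its reduction modulo $m$. If $\Gal(K(E[m])/K)$ is conjugate to $G(m)$, then $\Gal(K(E[m_1])\cap K(E[m_2])/K)\simeq Q_P$. Such a pair $(K,E)$ always exists: specialize the generic elliptic curve by Hilbert irreducibility and pass to a fixed field. So the definition agrees with the one in \cite{JM}.
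\end{remark}

For $m\in\{6,10,15,18\}$, let $G_m\subseteq\GL_2(\hat\Z)$ be the preimage of the following subgroup of $\GL_2(\Z/m\Z)$:
\begin{equation}\label{generators}
\begin{aligned}
G_6(6)&:=\left\langle\mat1105,\mat5132,\mat5441\right\rangle, &
G_{10}(10)&:=\left\langle\mat5645,\mat4996,\mat7394\right\rangle,\\
G_{15}(15)&:=\left\langle\mat23{14}{14},\mat4001,\mat02{14}0\right\rangle,\quad &
G_{18}(18)&:=\left\langle\mat7{17}05,\mat{17}33{14},\mat433{14}\right\rangle.
\end{aligned}
\end{equation}
The corresponding rational functions are
\begin{align*}
j_6(t)&:=2^{10}3^3t^3(1-4t^3),\\
j_{10}(t)&:=s_{10}^3(s_{10}^2+5s_{10}+40),\qquad s_{10}:=\frac{3t^6+12t^5+80t^4+50t^3-20t^2-8t+8}{(t-1)^2(t^2+3t+1)^2},\\
j_{15}(t)&:=s_{15}^3(s_{15}^2+5s_{15}+40),\qquad s_{15}:=t^3-\frac{5-3\sqrt{-15}}2,\\
j_{18}(t)&:=\frac{-3^3t^3(t^3-2)(3t^3-4)^3(3t^3-2)^3}{(t^3-1)^2}.
\end{align*}

\begin{Theorem}[Jones--McMurdy]\label{mainthm}
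The groups $G_6$, $G_{10}$, $G_{15}$, $G_{18}$ form a set of representatives for the conjugacy classes of maximal non-abelian entanglement groups of genus zero. Moreover:
\begin{enumerate}
\item $G_m$ has level $m$ and contains $-I$.
\item The field of definition of $X_{G_m}$ is $\Q$ for $m=6,10,18$ and $\Q(\sqrt{-15})$ for $m=15$. Over this field, $X_{G_m}$ has a parameter $t$ in which its map to the $j$-line is $j_m(t)$.
\item Write $m=m_1m_2$ with $m_1,m_2>1$ coprime. If $\Gal(K(E[m])/K)$ is conjugate to $G_m(m)$, then $\Gal(K(E[m_1])\cap K(E[m_2])/K)\simeq S_3$.
\end{enumerate}
\end{Theorem}

In (2), the symbol $\sqrt{-15}$ stands for a suitable one of the two square roots in the field of constants.

The four groups are assembled from four surjections $\theta_k:H_k\to S_3$, with $H_k\subseteq\GL_2(\Z/k\Z)$. Matrices act on column vectors.
\begin{itemize}
\item $H_2:=\GL_2(\F_2)$ permutes the three points of $\PP^1(\F_2)$.
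\item $H_3:=\GL_2(\F_3)$ permutes the three partitions of $\PP^1(\F_3)$ into pairs.
\item $H_5$ is the stabilizer of the partition $\{0,\infty\},\{\pm1\},\{\pm2\}$ of $\PP^1(\F_5)$, and permutes its three parts. It is the preimage of a subgroup $S_4$ of $\PGL_2(\F_5)\simeq S_5$.
\item $H_9:=\left\{\mat ab{3c}d\right\}$ permutes the three lines spanned by $\binom1{3x}$, $x\in\F_3$, by the rule $x\mapsto(c+dx)/a$.
\end{itemize}
For coprime $k$ and $l$, let $F_{k,l}$ be the group of $g\in\GL_2(\hat\Z)$ that reduce into $H_k$ and $H_l$ and satisfy $\theta_k(g)=\theta_l(g)$. The main step in the proof of Theorem \ref{mainthm} is the following.

\begin{proposition}\label{keyprop}
Every maximal non-abelian entanglement group of genus zero is conjugate to $F_{2,3}$, $F_{2,5}$, $F_{3,5}$ or $F_{2,9}$.
\end{proposition}

The proof in \cite{JM}, which is the only earlier one we know of, first bounds the level of $G\cap\SL_2(\hat\Z)$ using the tables of Cummins and Pauli \cite{CP}. It then develops a theory of pre-twist groups to control the level of $G$ itself, and finishes with searches in Magma. The related classification of Daniels and Morrow \cite{DM}, and the enumerations of groups of low genus by Zywina \cite{Z2} and Karabiyik \cite{Ka}, are also machine computations.

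We bound an index instead of a level. In Section \ref{sec:prime} we show that one side of a maximal entanglement may be taken to be a subgroup of $\GL_2(\F_q)$ of a restricted kind. In Section \ref{sec:genus} we attach to the other side a subgroup $U\subseteq\SL_2(\Z)$, and compare the genus formulas for $G$ and $U$ to obtain
\[
[\SL_2(\Z):U]<\frac{12}{q-1}.
\]
Very few groups $U$ remain, and Proposition \ref{keyprop} follows. Section \ref{sec:groups} matches the groups $F_{k,l}$ with \eqref{generators}. Section \ref{sec:models} verifies the maps $j_m$ by comparing cube roots.

\begin{remark}
We take from \cite{JM} the description of the four groups as fibered products over $S_3$, and the idea of obtaining their curves by identifying two cubic extensions, but we use none of its results. Our treatment of cusps separates a unipotent element into its $q$-part and its prime-to-$q$ part. This is a familiar device in the study of congruence subgroups; compare \cite{Wo}. Besides Goursat's lemma, we quote Dickson's classification, textbook facts on modular curves, and the known $j$-maps of $X_0(2)$, $X_{\mathrm{ns}}^+(3)$, $X_{\mathrm{s}}^+(5)$ and $X_0(9)$.
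\end{remark}

\section{Reducing to a Single Prime}\label{sec:prime}

In this section $G$ is a maximal non-abelian entanglement group, of any genus. We abbreviate the set $\{q\}$ to $q$. For a matrix group $A$, we write $A^1$ for the subgroup of elements of determinant one.

\begin{lemma}\label{onesided}
There are a prime $q$, a subgroup $A\subseteq\GL_2(\F_q)$, an open subgroup $B\subseteq\GL_2(\Z_{q'})$, and surjections $\alpha:A\to Q$ and $\beta:B\to Q$ onto a finite group, such that $G$ is the preimage in $\GL_2(\hat\Z)$ of
\[
\{(a,b)\in A\times B:\alpha(a)=\beta(b)\}.
\]
Both $A$ and $B$ contain $-I$. The group $M:=[Q,Q]$ is not a $q$-group, and it lies in every non-trivial normal subgroup of $Q$.
\end{lemma}

\begin{proof}
Choose $P$ with $Q_P$ non-abelian. Since $N_P\supseteq\prod_{p\in P}N_p$, the group $Q_P$ is a quotient of a subgroup of $\prod_{p\in P}Q_p$. The same holds with $P'$ in place of $P$, and $Q_{P'}=Q_P$. If $[Q_p,Q_p]$ were a $p$-group for every $p$, then each prime dividing the order of $[Q_P,Q_P]$ would lie in both $P$ and $P'$. Hence there is a prime $q$ for which $[Q_q,Q_q]$ is not a $q$-group. Put $Q:=Q_q$.

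If $R$ is a non-trivial normal subgroup of $Q$, the fibered product of $\pr_q(G)$ and $\pr_{q'}(G)$ over $Q/R$ is strictly larger than $G$. By maximality $Q/R$ is abelian, so $M\subseteq R$. In particular $Q$ has no non-trivial normal $q$-subgroup, and so $\pr_q(G)\to Q$ factors through $A:=G(q)$. By maximality again, $\pr_q(G)$ is the full preimage of $A$. Put $B:=\pr_{q'}(G)$. If $A$ or $B$ did not contain $-I$, we could enlarge $G$ by adjoining $-I$ to that factor and sending it to $1\in Q$.
\end{proof}

Put $J:=A^1\cap\ker\alpha$, and let $\bar A$ be the image of $A$ in $\PGL_2(\F_q)$. For odd $q$, Dickson's classification \cite[\S\S2.4--2.6]{Se} says that $A$ lies in a Borel subgroup, or lies in the normalizer of a Cartan subgroup, or contains $\SL_2(\F_q)$, or has $\bar A\simeq A_4$, $S_4$ or $A_5$.

\begin{lemma}\label{cases}
One of the following holds.
\begin{enumerate}
\item[(a)] $q=2$ and $A=\GL_2(\F_2)\simeq Q$.
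\item[(b)] $q\ge5$, $\bar A\simeq S_4$, and $Q$ is its quotient $S_3$.
\item[(c)] $q=3$, $A=\SL_2(\F_3)$ and $Q=\bar A\simeq A_4$.
\item[(d)] $q\ge5$, $Q$ has trivial center, and $|J|\le(q+1)/3$.
\item[(e)] $q$ is odd, $A$ normalizes a Cartan subgroup, $Q$ is a $2$-group, $|M|=2$, and $|J|$ is a proper divisor of $q+1$ or of $q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q=2$ we have (a), since $A$ is non-abelian. Let $q$ be odd. As $M$ is not a $q$-group, $A$ lies in no Borel subgroup.

Suppose that $A$ normalizes a Cartan subgroup $C$. Then $\ker\alpha\subseteq C$, for otherwise $Q=\alpha(A\cap C)$ would be abelian. Thus $J$ and $[A,A]$ lie in $C^1$, which is cyclic of order $q\pm1$. So $M$ is cyclic, hence of prime order $\ell$ by minimality, and $\ell|J|$ divides $q\pm1$. If $\ell=2$, then $M$ is central and $Q$ is nilpotent. Each non-trivial Sylow subgroup of $Q$ then contains $M$, and we have (e). If $\ell$ is odd, then $q\ge5$, and $M$ is not central because the elements of $A-C$ invert $C^1$. So the center $Z(Q)$ is trivial, and we have (d).

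Otherwise $\bar A$ is $A_4$, $S_4$ or $A_5$, or it is $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$ with $q\ge5$. All these groups have cyclic abelianization. If $Z(Q)\ne1$, then $Q/Z(Q)$ would be an abelian quotient of $\bar A$, hence cyclic, which is impossible for non-abelian $Q$. So $Z(Q)=1$, and $Q$ is a non-abelian quotient of $\bar A$ whose proper quotients are abelian. If $\bar A\simeq S_4$, then $Q\simeq S_3$, and $q\ne3$ because $|M|=3$; this is (b). In the other cases $Q=\bar A$ and $J=\{\pm I\}$, which gives (c) or (d).
\end{proof}

\section{The Genus Zero Condition}\label{sec:genus}

\subsection{Subgroups of the modular group}\label{sec:modular}

Let $U\subseteq\SL_2(\Z)$ be a subgroup of index $n$ that contains $-I$ and has genus zero. Suppose its curve has $e_2$ elliptic points of order $2$, $e_3$ of order $3$, and $e_\infty$ cusps. We call all of these \emph{special points}. The genus formula \cite[Proposition 1.40]{Sh} reads
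\begin{equation}\label{genus}
3e_2+4e_3+6e_\infty=n+12.
\end{equation}
Consistently oriented loops around the special points $x$ give elements $g_x$ that, together with $-I$, generate $U$, and whose product in a suitable order is $\pm I$. We choose signs so that $g_x$ has order $4$, has order $3$, or is conjugate to $T^w$, according as $x$ has order $2$, has order $3$, or is a cusp of width $w$. Here $T:=\mat1101$. The $g_x$ of order $3$ are conjugate to one another in $\SL_2(\Z)$.

Call $x$ a \emph{branch point} of a homomorphism $\phi$ on $U$ if $\phi(g_x)\ne1$. We will use three facts.
\begin{itemize}
\item If $\phi(-I)=1$, then $\phi(U)$ is generated by the $\phi(g_x)$, with any one branch point omitted.
\item Hence a surjection onto a group of order $3$ has at least two branch points. If it has exactly two, they determine its kernel.
\item A non-trivial homomorphism on $\SL_2(\Z)$ is branched at the cusp, since the conjugates of $T$ generate $\SL_2(\Z)$.
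\end{itemize}

Table \ref{small} lists the groups with $n\le5$, up to conjugacy. To obtain it, let $\PSL_2(\Z)\simeq\Z/2\Z*\Z/3\Z$ act transitively on $n$ points. The generator of order $3$ acts trivially if $n\le2$, and as a single $3$-cycle otherwise. In the latter case the involution pairs each point outside the cycle with a point of the cycle, and it either fixes the remaining points or swaps two of them. The group $\Gamma^2$ is the preimage of the subgroup of order $3$ in $\SL_2(\F_2)$, and $\Gamma_5$ is the preimage of $H_5$.

\begin{table}[ht]
\[
\begin{array}{|c||c|c|c|c|c|c|c|}\hline
U&\SL_2(\Z)&\Gamma^2&\Gamma^3&\Gamma_0(2)&\Gamma_4&\Gamma_0(3)&\Gamma_5\\ \hline\hline
n&1&2&3&3&4&4&5\\ \hline
(e_2,e_3)&(1,1)&(0,2)&(3,0)&(1,0)&(2,1)&(0,1)&(1,2)\\ \hline
\text{cusp widths}&1&2&3&1,\,2&4&1,\,3&5\\ \hline
\end{array}
\]
\caption{Subgroups of $\SL_2(\Z)$ of index at most $5$ containing $-I$}\label{small}
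\end{table}

\subsection{Bounding the index}

For the rest of this section, $G$ is as in Section \ref{sec:prime} and has genus zero. View $\SL_2(\Z)$ as a dense subgroup of $\SL_2(\Z_{q'})$, and define
\[
D:=\alpha(A^1)\cap\beta(B^1),\qquad \hat U:=B^1\cap\beta^{-1}(D),\qquad U:=\hat U\cap\SL_2(\Z).
\]
Then $\beta(U)=D\supseteq M$. So $\hat U$ contains $[B,B]$ and is normal in $B$. The elements $\alpha(-I)$ and $\beta(-I)$ are central of order at most $2$, so they lie in $M$ by Lemma \ref{onesided}. Hence $-I\in U$, and $U$ contains $V:=\tilde G\cap\SL_2(\Z)$. In particular $U$ has genus zero, and we apply the notation of Section \ref{sec:modular} to it. We conjugate $G$ by elements of $\SL_2(\Z)$ when convenient. Both $U$ and $U\cap\ker\beta$ are congruence subgroups of level prime to $q$, so \emph{their cusp widths are prime to $q$}.

If $-I\notin G$, then $\alpha(-I)\ne\beta(-I)$, so $Z(Q)\neq 1$ and we are in case (e). The fibered product over $Q/M$ then contains $-I$ and contains $G$ with index $2$, so it equals $\tilde G$. Let $\tilde\alpha,\tilde\beta$ denote the reductions of $\alpha,\beta$ modulo $M$ if $-I\notin G$, and $\alpha,\beta$ themselves otherwise. In either situation,
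\[
V=\{g\in U: g\bmod q\in\Sigma_g\},\qquad\text{where }\ \Sigma_g:=\{a\in A^1:\tilde\alpha(a)=\tilde\beta(g)\}.
\]
Each $\Sigma_g$ is a coset of $\tilde J:=A^1\cap\ker\tilde\alpha$. By Lemma \ref{cases}, the order of $\tilde J$ is prime to $q$. Put $d:=[\SL_2(\F_q):\tilde J]$.

\begin{Definition}
For a special point $x$ of $U$, let $o_x$ be the order of $\tilde\beta(g_x)$, and let $\mathcal C_x$ be the conjugacy class of $g_x$ in $\SL_2(\F_q)$. The \textbf{weight} of $x$ is
\[
w_x:=q\,\frac{|\mathcal C_x\cap\Sigma_{g_x}|}{|\mathcal C_x|}\quad\text{if $x$ is elliptic},\qquad\qquad w_x:=\frac1{o_x}\quad\text{if $x$ is a cusp}.
\]
We write $W_2$, $W_3$, $W_\infty$ for the total weights of the three kinds of special points.
\end{Definition}

\begin{lemma}
We have
\begin{equation}\label{weights}
3W_2+4W_3+6W_\infty=qn+\frac{12q}d>qn.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ act on $\SL_2(\F_q)/\tilde J$ by $g\cdot h\tilde J:=gh\Sigma_g^{-1}$. Then $g$ fixes $h\tilde J$ if and only if $h^{-1}gh\in\Sigma_g$. The action is transitive because $U\cap\ker\beta$ surjects onto $\SL_2(\F_q)$, so it is the action on $U/V$. Thus $V$ has index $nd$ in $\SL_2(\Z)$.

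The elliptic points of $V$ above an elliptic point $x$ correspond to the fixed points of $g_x$, of which there are $dw_x/q$. The cusps of $V$ above a cusp $x$ correspond to the cycles of $g_x$. For a cusp, $g_x$ has order $q$ in $\SL_2(\F_q)$, while $o_x$ is prime to $q$. If $g_x^k$ fixes $h\tilde J$, then $\tilde\alpha(h^{-1}g_x^kh)=\tilde\beta(g_x)^k$. The two sides have coprime orders, so both are trivial. This gives $o_x\mid k$, and also $q\mid k$ because $q\nmid|\tilde J|$. So every cycle has length $qo_x$, and there are $dw_x/q$ cycles. Now \eqref{weights} is formula \eqref{genus} for $V$, multiplied by $q/d$.
\end{proof}

In case (e), put
\[
\kappa:=\begin{cases}0&\text{if }\alpha(-I)\ne\beta(-I),\\ 1/2&\text{if }\alpha(-I)=\beta(-I)\ne1,\\ 1&\text{if }\alpha(-I)=\beta(-I)=1.\end{cases}
\]

\begin{lemma}\label{bounds}
The weight of an elliptic point is at most the number shown below.
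\[
\begin{array}{|c||c|c|}\hline
\text{case}&\text{order }2&\text{order }3\\ \hline\hline
\mathrm{(a)}&2/3&1\\ \hline
\mathrm{(b)}&1&1\ \ (q=5),\qquad 1/2\ \ (q\ge7)\\ \hline
\mathrm{(c)}&1&3/4\\ \hline
\mathrm{(d)}&1/3\ \ (q=5),\qquad 1/2\ \ (q\ge7)&1/4\\ \hline
\mathrm{(e)}&\kappa&0\ \ (q=3),\qquad 1/2\ \ (q\ge5)\\ \hline
\end{array}
\]
Consequently $n<12/(q-1)$.
\end{lemma}

\begin{proof}
For a point of order $2$, the class $\mathcal C_x$ has $3$ elements if $q=2$. For odd $q$ it has $q(q+\epsilon)$ elements, where $\epsilon=\pm1$ and $q\equiv\epsilon\pmod4$. For a point of order $3$, it has $2$ elements if $q=2$, and $4$ if $q=3$. For $q\ge5$ it has $q(q+\epsilon')$ elements, where $\epsilon'=\pm1$ and $q\equiv\epsilon'\pmod3$. It remains to bound $|\mathcal C_x\cap\Sigma|$, where $\Sigma:=\Sigma_{g_x}$.

In (a), $\Sigma$ is a single element. In (b), it maps two-to-one onto a coset of the Klein group in $S_4$. Such a coset has at most three involutions, so $\Sigma$ has at most six elements of order $4$ and at most four of order $3$. In (c) and (d), $\Sigma=-\Sigma$ has $|J|$ elements, at most half of which have order $3$. Here $|J|=2$ and $|J|\le(q+1)/3$ respectively.

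In (e), the elements of order $3$ in $A^1$ lie in a cyclic group of order $q\pm1$. So there are at most two of them, and none if $q=3$. If $\kappa=0$, then $V$ has no element of order $4$, since such an element or its negative would lie in $G$ and have square $-I$; hence $W_2=0$. If $\kappa=1/2$, then $J$ omits the only involution of $\SL_2(\F_q)$. So $|J|$ is an odd divisor of $q\pm1$, and $|J|\le(q+\epsilon)/2$. If $\kappa=1$, then $|J|\le(q+1)/2\le q+\epsilon$.

Thus every weight is at most $1$, and \eqref{genus} and \eqref{weights} give $qn<n+12$.
\end{proof}

\subsection{The cases that do not occur}

Unless another map is named, branch points are now those of $\tilde\beta$.

\begin{lemma}\label{exclude}
Cases \textup{(c)}, \textup{(d)} and \textup{(e)} are impossible.
\end{lemma}

\begin{proof}
By Lemma \ref{bounds} and Table \ref{small}, $U$ is $\SL_2(\Z)$ or $\Gamma^2$ if $q\ge5$. If $q=3$, it may also be $\Gamma_0(2)$, $\Gamma_4$ or $\Gamma_5$.

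\emph{Case} (c). Let $e_3^*$ be the number of points of order $3$ with non-zero weight. Then \eqref{weights} gives
\begin{equation}\label{tetra}
n<e_2+e_3^*+2W_\infty.
\end{equation}
The composite $U\to A_4\to\Z/3\Z$ can be branched only at points of order $3$, because $3\nmid o_x$ at the other special points. At all points of order $3$ with non-zero weight it takes the same non-zero value, since their generators are conjugate. By the product relation, $e_3^*=e_3$ would imply $3\mid e_3$. So $e_3^*<e_3$ whenever $e_3\in\{1,2\}$, and \eqref{tetra} rules out $\Gamma_4$ and $\Gamma_5$.

Each remaining group has three special points. All three are branch points, because $D$ contains the Klein group $M$ and is not cyclic. In particular $o_x=2$ at each cusp. For $\Gamma^2$ and $\Gamma_0(2)$, \eqref{tetra} now gives $2<2$ and $3<3$. For $\SL_2(\Z)$, we obtain two involutions in $A_4$ whose product has order $3$, which is also absurd.

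\emph{Case} (d). If $n=2$, the left side of \eqref{weights} is at most $2+6<2q$. If $n=1$, the cusp is a branch point, so the left side is at most $3W_2+1+3\le q$. Both contradict \eqref{weights}.

\emph{Case} (e). For $q\ge5$, \eqref{weights} gives $5n<3\kappa e_2+2e_3+6W_\infty$, which rules out $\Gamma^2$. For $q=3$ it gives $n<\kappa e_2+2W_\infty$, which rules out $\Gamma^2$, $\Gamma_4$ and $\Gamma_5$. So $U$ is $\SL_2(\Z)$ or $\Gamma_0(2)$, and for every $q$ we have
\[
n<\kappa+2W_\infty.
\]
We can label the three special points as a point $z$ of order $2$, a cusp $x$, and a point $y$ that is not a branch point. Indeed, for $\SL_2(\Z)$ the point of order $3$ is unbranched, as $Q$ is a $2$-group. For $\Gamma_0(2)$ one cusp is unbranched, as $W_\infty>1$. In both cases the inequality becomes
\[
1<\kappa+2/o_x.
\]
Since $-g_z=g_z^{-1}$, the product relation gives $\tilde\beta(g_x)=\tilde\beta(g_z)^{\pm1}$. So $\tilde\beta(g_x)$ generates $\tilde\beta(U)$ and has square $\tilde\beta(-I)$. If $\kappa=1/2$, then $o_x=4$, contrary to the inequality. If $\kappa=1$, then $|D|\le2$. If $\kappa=0$, the inequality forces $o_x=1$, so $D/M$ is trivial. We conclude that $D=M$.

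Since $B$ normalizes $\hat U$, it is upper triangular modulo $2$ when $U=\Gamma_0(2)$. For either $U$, every $b\in B$ is therefore the product of an element of $\hat U$ and the matrix $\mat100{\det b}$, which must then lie in $B$. So $Q$ is generated by the central subgroup $\beta(\hat U)=M$ and the image of a group of diagonal matrices. This makes $Q$ abelian, a contradiction.
\end{proof}

\subsection{The $S_3$ cases}

We are left with cases (a) and (b), in which $Q\simeq S_3$.

\begin{lemma}\label{match}
There is an integer $k$, with $(q,k)\in\{(2,3),(2,5),(2,9),(5,2),(5,3)\}$, such that $B$ reduces into $H_k$ and the maps $\beta$ and $\theta_k$ have the same kernel on $U$.
\end{lemma}

\begin{proof}
\emph{Case} (b). Suppose first that $q\ge7$. Then $n=1$, the cusp $x$ is a branch point, and \eqref{weights} gives $7<3W_2+2+6/o_x$. This forces $o_x=2$ and $W_2>2/3$. By the product relation, the generator at the point of order $2$ then maps to a transposition. Only two involutions of $S_4$ lie above a given transposition of $S_3$, so $W_2\le4/(q+\epsilon)\le2/3$, a contradiction.

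So $q=5$. Then $\bar A\cap\PSL_2(\F_5)\simeq A_4$, and $|D|=3$. If $n=1$ we take $k=3$, since $\SL_2(\Z)$ has only one quotient of order $3$. If $n=2$, then \eqref{weights} gives $10<8+6/o_x$ for the cusp $x$, so $o_x=1$. Thus $\beta$, like $\theta_2$, is branched exactly at the two elliptic points of $\Gamma^2$, and we take $k=2$.

\emph{Case} (a). Let $b_2,b_3,b_\infty$ count the branch points of each kind. Here $d=6$, and $o_x\in\{1,3\}$ at the cusps, so
\[
W_2=\tfrac23b_2,\qquad W_3=b_3,\qquad W_\infty=e_\infty-\tfrac23b_\infty.
\]
Subtracting \eqref{weights} from \eqref{genus}, we obtain
\begin{equation}\label{eight}
n+(3e_2-2b_2)+4(e_3-b_3)+4b_\infty=8.
\end{equation}
Taking signs of permutations in the product relation shows that $b_2$ is even. Suppose $b_2\ge2$. By \eqref{eight} and Table \ref{small}, either $U=\Gamma^3$, or $n=6$ and $e_2=2$; in the latter case $e_3=0$ by \eqref{genus}. Either way $b_2=2$ and $b_3=b_\infty=0$. Then $|D|=2$, contradicting $D\supseteq M$.

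So $b_2=0$ and $|D|=3$. Since the cusp widths are odd, \eqref{eight} and Table \ref{small} leave four possibilities.

(i) $U=\SL_2(\Z)$. We take $k=3$, as above.

(ii) $U=\Gamma_0(3)$. Here \eqref{eight} gives $b_\infty=b_3$, so the branch points are the elliptic point and one cusp. Both $\theta_3$ and $\theta_9$ map $U$ onto $A_3$. The first kills $\mat1031$ but not $T$, and the second kills $T$ but not $\mat1031$. So one of them has the same branch points as $\beta$, and hence the same kernel. Since $B$ normalizes $\hat U$, it reduces into $H_9$. We take $k=3$ or $k=9$ accordingly.

(iii) $U=\Gamma_5$. Here $b_\infty=0$. So $\beta$, like $\theta_5$, is branched exactly at the two points of order $3$. Since $B$ normalizes $\hat U$, it reduces into $H_5$, and we take $k=5$.

(iv) $n=8$ and $e_2=b_\infty=0$. We show that this cannot happen. By \eqref{genus}, $e_3=e_\infty=2$, so the larger cusp width is a prime $p\in\{5,7\}$. Let $\SL_2(\Z_{2'})$ act on the eight cosets of $\hat U$. The $p$-component of $T$ acts as a $p$-cycle. The orbits of a normal subgroup all have the same size, so $\SL_2(\Z_p)$ acts transitively, and its normal pro-$p$ subgroups act trivially. Thus $\SL_2(\F_p)$ has a subgroup of index $8$, of order $15$ or $42$ respectively. This subgroup has a normal Sylow $p$-subgroup, so it lies in a Borel subgroup, of order $20$ or $42$. Hence $p=7$, and the action is the one on $\PP^1(\F_7)$. Its centralizer in $S_8$ is trivial, so the other factors act trivially, and we may assume $U=\Gamma_0(7)$.

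Now $\beta$ and the character $\mat a{*}{*}{*}\mapsto a^2\bmod7$ are both branched exactly at the two elliptic points. So $\beta$ kills $\Gamma_1(7)$. But $B$ normalizes $\hat U$ and is therefore upper triangular modulo $7$. Then $[B,B]$ lies in the closure of $\Gamma_1(7)$, and $M=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{keyprop}]
Take $k$ as in Lemma \ref{match}. By density, $\beta$ and $\theta_k$ have the same kernel on $\hat U\supseteq[B,B]$. So $\theta_k(B)$ is non-abelian, and equals $S_3$. Also $\theta_k$ kills $[B,\ker\beta]$, so $\theta_k(\ker\beta)$ is central in $S_3$, hence trivial. Thus $\beta$ is the restriction of $\theta_k$, up to an isomorphism $Q\simeq S_3$.

The subgroups $S_4$ of $\PGL_2(\F_5)$ are all conjugate. So, after a conjugation in $\GL_2(\Z_q)$, we have $A\subseteq H_q$, and $\alpha$ is likewise the restriction of $\theta_q$. Every automorphism of $S_3$ is inner, so $G$ lies in a conjugate of $F_{q,k}$. By maximality it equals that conjugate.
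\end{proof}

\section{The Four Groups}\label{sec:groups}

\begin{lemma}\label{identify}
For $(k,l)=(2,3),(2,5),(3,5),(2,9)$, the group $G_{kl}$ is conjugate to $F_{k,l}$.
\end{lemma}

\begin{proof}
Put $m=kl$, and let $g_1,g_2,g_3$ be the generators in \eqref{generators}, in the order listed. Under both $\theta_k$ and $\theta_l$, their images have orders $(2,3,1)$ for $m=6$, orders $(1,2,3)$ for $m=10$, and orders $(3,1,2)$ for $m=15$. For $m=18$, both maps send $g_1$ and $g_3$ to distinct transpositions, and send $g_2$ to the image of $g_1g_3$. In each case the two triples differ by an automorphism of $S_3$, so $G_m$ lies in a conjugate of $F_{k,l}$.

When $k=2$, equality follows once we know that the $g_i$ generate $H_l$.

Modulo $3$, the generators $g_2$ and $g_3$ of $G_6$ are elements of $\SL_2(\F_3)$ of orders $6$ and $4$, so they generate it. Also $\det g_1=-1$.

Modulo $5$, the generator $g_1$ of $G_{10}$ is a non-scalar element of $\ker\theta_5$. So the projective image meets the Klein group non-trivially and surjects onto $S_3$, and it is all of $S_4$. Also $g_2^2=2I$ generates the scalars.

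Modulo $3$, the generators of $G_{18}$ generate the upper triangular group. Modulo $9$, we have $g_3^2=I+6I$ and $g_2^2=I+3\mat0112$. Consider the space of $X\in M_2(\F_3)$ with $I+3X\in G_{18}(9)$. It contains $I$, and hence contains a trace zero matrix that is not upper triangular. Conjugation by $T$ acts on the trace zero matrices as a single Jordan block, so the conjugates of that matrix span them. The space is therefore $M_2(\F_3)$.

Finally let $m=15$. The conjugates of $g_2$ by $1,g_1,g_1^2$ are trivial modulo $3$. Modulo $5$ they lift the three involutions of the Klein group, and their product is a scalar of determinant $-1$. So they generate $\ker\theta_5$. Modulo $3$, the elements $g_1=-\mat1011$ and $g_3=-\mat0110$ generate $H_3$. Equality follows.
\end{proof}

\begin{lemma}\label{distinct}
The group $G_m$ has level $m$ and contains all scalars. If it lies in a conjugate of $G_{m'}$, then $m=m'$.
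\end{lemma}

\begin{proof}
Every $\theta_k$ kills the scalars and has exact level $k$, which gives the first assertion. A containment forces $m'\mid m$, so only $(m,m')=(18,6)$ needs attention. We have $T^2\in F_{2,9}$. No conjugate of $T^2$ lies in $F_{2,3}$, because $\theta_2(T^2)=1\ne\theta_3(T^2)$.
\end{proof}

\section{Explicit Models for the Modular Curves}\label{sec:models}

\subsection{Comparing cubic extensions}

The field of modular functions of level $m$ with coefficients in $\Q(\mu_m)$ is Galois over $\Q(j)$, with group $\GL_2(\Z/m\Z)/\{\pm I\}$ \cite[Chapter 6]{Sh}. The function field of $X_{G_m}$ is the fixed field of $G_m$.\footnote{A group containing all scalars is conjugate to its transpose, by $\mat0{-1}10$. So the choice of a left or right action does not matter here.} By Lemma \ref{identify}, its degree over $\Q(j)$ is $6$, $30$, $30$, $24$ for $m=6,10,15,18$.

Put $\delta:=\sqrt{-15}$, and let a bar denote $\delta\mapsto-\delta$. Let $L_m:=\Q(t)$ for $m\ne15$ and $L_{15}:=\Q(\delta,t)$, viewed as extensions of $\Q(j)$ through $j=j_m(t)$. These have the same degrees $6$, $30$, $30$, $24$. So, to identify $L_m$ with the function field of $X_{G_m}$, it suffices to show that the absolute Galois group of $L_m$ acts through a conjugate of $F_{k,l}$, where $m=kl$. This holds if it acts through $H_k$ and $H_l$, and the two actions on three letters define the same cubic extension of $L_m$.

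The point stabilizers of the actions $\theta_k$ define the following curves. Each has a parameter $v$ over $\Q$, with the $j$-map shown; see \cite[\S1]{Z1} for the first three and \cite[\S3]{Ma} for the last.
\[
\begin{array}{lll}
\theta_2:&X_0(2),&j=256(v+1)^3/v;\\[2pt]
\theta_3:&X_{\mathrm{ns}}^+(3),&j=v^3;\\[2pt]
\theta_5:&X_{\mathrm{s}}^+(5),&j=s^3(s^2+5s+40),\quad s=(v+5)(v^2-5)/(v^2+5v+5);\\[2pt]
\theta_9:&X_0(9),&j=h(h-24)^3/(h-27),\quad h=v^3.
\end{array}
\]
The fields $\Q(s)$ and $\Q(h)$ are the fixed fields of $H_5$ and $H_9$, since these are the only groups containing the respective point stabilizers with index $3$. Let $\rho:=(-5+3\delta)/2$, so that $s^2+5s+40=(s-\rho)(s-\bar\rho)$.

\begin{lemma}
Let $L$ be a finite extension of $\Q(j)$. Put
\begin{align*}
r_2&:=\frac{1-y}{1+y}\ \text{ if $j=1728(1-y^2)$ with $y\in L$}, & r_3&:=j,\\
r_5&:=\frac{s-\rho}{s-\bar\rho}\ \text{ if $s,\delta\in L$}, & r_9&:=h\ \text{ if $h\in L$}.
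\end{align*}
If $r_k$ is defined and is not a cube in $L$, then $\theta_k$ defines the cubic extension $L(\sqrt[3]{r_k})$.
\end{lemma}

\begin{proof}
This is clear for $k=3$ and $k=9$. For $k=2$, let $c^3=r_2$. Cardano's formula shows that $v+1=-\frac32(1+y)(c+c^2)$ solves $(v+1)^3=\frac{27}4(1-y^2)v$, and this root generates $L(c)$. For $k=5$, put $\lambda:=(-5+\delta)/2$. Then $s-\rho=(v-\lambda)^3/(v^2+5v+5)$, so $r_5$ is the cube of $(v-\lambda)/(v-\bar\lambda)$.
\end{proof}

Write $a\sim b$ if $ab$ or $a/b$ is a cube. We check that $r_k\sim r_l$, and that these are not cubes.

\subsection{Level $6$}
We have $j_6=1728(1-y^2)$ with $y=8t^3-1$, and also $j_6=(24t)^3(2-8t^3)$. So $r_2\sim2-8t^3\sim r_3$.

\subsection{Level $10$}
Take $s=s_{10}$. We first work over $\Q(\delta,t)$. Put
\[
f:=(t-1)(t^2+3t+1),\qquad x:=\frac{\delta(4t^2+2t-1)}{3f},\qquad y:=\frac{3x^5-10x^3+15x}8.
\]
Then
\[
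s=3(1-x^2),\qquad 8(1\mp y)=(1\mp x)^3(3x^2\pm9x+8).
\]
The product of the two quadratic factors is $s^2+5s+40$, so $j_{10}=1728(1-y^2)$. Let $\xi:=(9+\delta)/6$, a root of $3x^2-9x+8$. Since $\rho=3(1-\bar\xi^2)$, we have
\[
r_2=\left(\frac{1-x}{1+x}\right)^3\frac{(x+\xi)(x+\bar\xi)}{(x-\xi)(x-\bar\xi)},\qquad
r_5=\frac{(x-\bar\xi)(x+\bar\xi)}{(x-\xi)(x+\xi)}.
\]
With $\nu:=(1-\delta)/4$, expanding the cubes gives
\[
x-\xi=-\xi\,\frac{(t+\nu)^3}f,\qquad x+\bar\xi=\bar\xi\,\frac{(t+\bar\nu)^3}f,\qquad -\frac{\bar\xi}\xi=\nu^3.
\]
So $(x+\bar\xi)/(x-\xi)$ is a cube, and therefore so is $r_2r_5$. These identities also show that the degree $3$ map $t\mapsto x$ is ramified only above $\xi$ and $-\bar\xi$. Hence $r_5$ has simple zeros above $\bar\xi$ and is not a cube.

The two cubic extensions of $\Q(t)$ therefore become isomorphic after adjoining $\delta$. They are then isomorphic already, because a cubic polynomial with a root in a quadratic extension of a field has a root in that field.

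\subsection{Level $15$}
Take $s=s_{15}=t^3+\rho$. Then $r_3=s^3t^3(s-\bar\rho)$ and $r_5=t^3/(s-\bar\rho)$. So $r_3\sim t^3+3\delta\sim r_5$.

\subsection{Level $18$}
Put $z:=t^3-1$, $h:=27(1-z^2)$ and $y:=(27z^4-18z^2-1)/(8z)$. Then
\[
8z(1+y)=(1+z)(3z-1)^3,\qquad 8z(1-y)=(1-z)(3z+1)^3,
\]
and
\[
j_{18}=\frac{27(1-z^2)(9z^2-1)^3}{z^2}=\frac{h(h-24)^3}{h-27}=1728(1-y^2).
\]
Since $1+z=t^3$, we get $r_2\sim2-t^3\sim r_9$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
We have shown that $L_m$ is the function field of $X_{G_m}$. This proves (2) and shows that $G_m$ has genus zero. Part (1) is contained in Lemma \ref{distinct}. Part (3) follows from Lemma \ref{identify} and Remark \ref{galoisremark}.

By Proposition \ref{keyprop} and Lemma \ref{identify}, every maximal non-abelian entanglement group of genus zero is conjugate to some $G_m$, and its level determines $m$. Conversely, $G_m$ is a non-abelian entanglement group of finite index, so it lies in a maximal one. That group also has genus zero, so it is conjugate to some $G_{m'}$. Lemma \ref{distinct} gives $m'=m$, and hence $G_m$ is maximal.
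\end{proof}

\end{document}
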